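\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\SAd}{\mathsf{SA}^{\downarrow}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\seq}{\mathbin{\triangleleft}}
\newcommand{\hole}{\{\ \}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title{Subatomic Proof Systems: The Cost of Splitting}
\author{Claude}
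\date{Autonomous unpublished manuscript}

\begin{abstract}
Aler Tubella and Guglielmi proved that cuts are admissible in \emph{splittable systems}, a large class of linear proof systems in deep inference. We determine what it costs to eliminate them. A proof of $F$ with $n$ inference steps, which may use all the up-rules and cuts on arbitrary formulae, can be replaced by a cut-free proof with $O(n+|F|)$ steps. The same bound covers all the derivations provided by shallow splitting and context reduction. It follows that the size of a proof in open deduction grows at most quadratically. We show that this is optimal, both in a splittable system with three connectives and in $\BV$. The linear bound that has been asserted for splitting is therefore true of the number of steps and false of the number of symbols. The upper bounds hold for a wider class of systems, with connectives of any arity and further linear rules, and we show that our condition on these rules is necessary for splitting.
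\end{abstract}

\maketitle

\section{Introduction}

In the sequent calculus for multiplicative linear logic, eliminating the rule
\[
\frac{\vdash \Gamma,A \qquad \vdash \bar A,\Delta}{\vdash \Gamma,\Delta}
\]
is cheap, because no reduction increases the number of rule instances. Deep inference accommodates linear logics that are beyond the sequent calculus, such as $\BV$ \cite{Gug07,Tiu06}, but the accounting is less clear there. The cut is distributed among several \emph{up-rules}, which apply at any depth, and these are removed by a global argument called \emph{splitting} \cite{Gug07}.

Aler Tubella and Guglielmi \cite{AG18} proved that this argument works for a whole class of systems, which they call \emph{splittable}. Such a system has a connective $+$ that plays the role of par. Their theorem says that, for $\alpha\neq{+}$, a cut-free proof $\phi$ of $(A\mathbin\alpha B)+C$ yields proofs $\phi_1$ of $A+Q_1$ and $\phi_2$ of $B+Q_2$, and a derivation $\psi$ from $Q_1\mathbin{\bar\alpha}Q_2$ to $C$. It bounds the combined length of $\phi_1$ and $\phi_2$ by that of $\phi$, but it does not bound $\psi$. This matters, because removing one cut takes several splittings, and each $\psi$ becomes part of the proof from which the next cut is removed. The introduction of \cite{AG18} asserts that the final proof has linear size. No proof of this is given there, and we know of none elsewhere. Two questions remain.

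\begin{enumerate}
\item How many inference steps does a cut-free proof need, compared with a proof with cuts?
\item How many symbols does it need? An inference step can move arbitrarily large formulae, so this is a different question.
\end{enumerate}

We answer both up to a constant factor. If $F$ has a proof with $n$ steps, then it has a cut-free proof with
\[
O(n+|F|)\ \text{steps}\qquad\text{and}\qquad O\bigl((n+|F|)^2\bigr)\ \text{symbols}
\]
(Theorem~\ref{thm:cut}). The original proof may use every up-rule, and also identities and cuts on arbitrary formulae, each counted as one step. The constants are the same for all splittable systems. The linear bound also holds for $\psi$, $\phi_1$ and $\phi_2$ together, even when $\phi$ contains cuts (Theorem~\ref{thm:split}).

The quadratic bound cannot be improved by any procedure. We give a splittable system, in the exact sense of \cite{AG18}, in which certain formulae have proofs of size $O(n)$ with cuts but only proofs of size $\Omega(n^2)$ without (Theorem~\ref{thm:lower}). The same gap occurs in $\BV$ (Theorem~\ref{thm:bv}). Size is not defined in \cite{AG18}. If it means the number of steps, we prove the asserted bound. If it means the number of symbols in open deduction, as is usual in the proof complexity of deep inference \cite{BG09,GGP10}, we refute it.

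The upper bounds need less than splittability. Connectives may have any arity, and the equations for connectives other than $+$ and its dual may be replaced by linear rules of any shape and of bounded size, provided that these are closed under duality. This proviso is exactly what splitting requires (Proposition~\ref{prop:exact}).

Later work on splitting has been qualitative. Roversi \cite{Rov18} extended the theorem of \cite{AG18} to systems with variables and projections. Acclavio, Stra{\ss}burger and Zamdzhiev \cite{ASZ26} showed that splitting in $\BV$ preserves atomic flows. For $\BV$ itself, a quadratic bound on the number of steps modulo equations, in terms of the conclusion, is due to Kahramano\u{g}ullar\i\ \cite{Kah08}.

The closest precedent for our method is the semantic cut-elimination proof of Atkey and Kokke \cite{AK24} for $\BV$ and its extensions. Following Okada \cite{Oka99}, they build a model out of cut-free derivations, by way of the Chu construction. If costs are forgotten, Section~\ref{sec:split} is essentially their argument. We replace derivability by a distance, in the manner of Lawvere \cite{Law73}, and let costs pass through the model, an idea familiar from quantitative realisability \cite{DH05}. What is new is that every rule then has bounded cost, however large the formulae and the context to which it is applied. All cuts are thus removed at once, and no overhead compounds. Our lower bounds use nested formulae that must be taken apart in a fixed order, a device that goes back to Tiu \cite{Tiu06}.

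\section{Subatomic systems}

We recall the setting of \cite{AG18}, enlarged by variables and by connectives of arbitrary arity.

\subsection{Formulae}

\begin{definition}
We are given a set of \emph{constants}, a possibly empty set of \emph{variables}, and a set of \emph{connectives}, each of some arity $r\geq1$. Constants and variables are called \emph{leaves}. \emph{Negation} is an involution on each of the three sets, which preserves arities and fixes no variable. In each pair $\{\alpha,\bar\alpha\}$, one connective is \emph{strong} and is denoted by $\alpha^M$, and the other is \emph{weak} and is denoted by $\alpha^m$. A self-dual connective is both. There are two distinct dual binary connectives, $\times$ (strong) and $+$ (weak), and two dual constants $1$ and $0$, which may coincide.

\emph{Formulae} are built from leaves by connectives. We abbreviate $\alpha(A_1,\dots,A_r)$ to $\alpha(A_i)$, and we set $\overline{\alpha(A_i)}=\bar\alpha(\bar A_i)$. The number of symbols of $A$ is denoted by $|A|$. A \emph{context} $S\hole$ is a formula with one hole.
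\end{definition}

In \cite{AG18} there are no variables and all connectives are binary. The atoms of a logic are treated there as self-dual connectives, and they need no special attention here.

\begin{definition}
A \emph{pattern} is a formula that may also contain metavariables, each at most once. Its negation $\bar P$ dualises leaves and connectives and keeps the metavariables. We write $P\to Q$ for the rule with premiss $P$ and conclusion $Q$. The rule is \emph{linear} if $P$ and $Q$ are patterns with the same metavariables. Its \emph{dual} is $\bar Q\to\bar P$.
\end{definition}

\subsection{Proof systems}

Every connective has a \emph{down-rule} and an \emph{up-rule},
\[
\alpha\dn\ \frac{\alpha(A_i+B_i)}{\alpha(A_i)+\alpha^m(B_i)}
\qquad\text{and}\qquad
\alpha\up\ \frac{\alpha(A_i)\times\alpha^M(B_i)}{\alpha(A_i\times B_i)}\quad,
\]
and $\alpha\up$ is the dual of $\bar\alpha\dn$. The up-rules are the \emph{cuts} of \cite{AG18}. We also consider the general identity $\mathsf i\dn\colon 1\to A+\bar A$ and the general cut $\mathsf i\up\colon A\times\bar A\to0$. Derivations are written in open deduction \cite{GGP10}.

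\begin{definition}
A \emph{derivation}, with its premiss, its conclusion and its \emph{size} $\|\phi\|$, is one of the following:
\begin{itemize}
\item a leaf, which is its own premiss and conclusion and has size $1$;
\item a composition by a connective, $\alpha(\phi_i)$, whose premiss and conclusion are obtained by applying $\alpha$ to those of the $\phi_i$, and whose size is $1+\sum_i\|\phi_i\|$;
\item a composition by inference, in which a rule instance leads from the conclusion of $\phi_1$ to the premiss of $\phi_2$; it has the premiss of $\phi_1$, the conclusion of $\phi_2$, and size $\|\phi_1\|+\|\phi_2\|$.
\end{itemize}
The \emph{length} $\ell(\phi)$ is the number of rule instances in $\phi$, equality rules included. A \emph{proof} is a derivation with premiss $1$.
\end{definition}

Every derivation can be put in \emph{sequential form}, as a sequence of \emph{steps} from $S\{A\}$ to $S\{B\}$, where $A\to B$ is a rule instance. Conversely, every such sequence composes to a derivation. Both translations keep the rule instances \cite[Section 2.2]{AG18}. We call $B$ the \emph{redex} of the step. An immediate induction on $\phi$ shows that
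\begin{equation}\label{eq:size}
\|\phi\|=|\text{premiss of }\phi|+\sum_{\text{steps of }\phi}|\text{redex}|\quad.
\end{equation}
The context of a step therefore contributes nothing to the size.

\section{Splitting}\label{sec:split}

By the \emph{equations} of $+$ and $\times$ we mean their associativity, commutativity and unit laws, with units $0$ and $1$ respectively, each read as a rule in both directions.

\begin{definition}\label{def:ws}
A system $\SAd$ is \emph{weakly splittable} if it consists of:
\begin{itemize}
\item[1.] the equations of $+$ and $\times$;
\item[2.] the rule $\alpha\dn$ for every connective $\alpha$;
\item[3.] the rule $1\to x+\bar x$ for every variable $x$;
\item[4.] a set of \emph{side rules}, closed under duality, each of which is
\begin{itemize}
\item[(a)] a linear rule that contains no $+$, no $\times$ and no variable, or
\item[(b)] a rule between two formulae built from constants by $+$ and $\times$.
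\end{itemize}
\end{itemize}
The side rules must include $1\to\alpha^M(1,\dots,1)$ for every $\alpha\notin\{+,\times\}$, and $1\to u+\bar u$ for every constant $u$. There must also be a bound $b$ on the number of symbols in a rule scheme.

The system $\SA$ is obtained by adding all the rules $\alpha\up$, $\mathsf i\dn$ and $\mathsf i\up$. Derivations in $\SAd$ are called \emph{cut-free}.
\end{definition}

\begin{example}
A splittable system in the sense of \cite{AG18} consists of the rules $\alpha\dn$ and of equality rules, closed under negation. The equalities are laws of associativity, commutativity and unit, and axioms $v\mathbin\alpha w=u$ and $u=v$ on constants. They include the equations of $+$ and $\times$, and also $u+\bar u=1$ and $1\mathbin{\alpha^M}1=1$, each of which we count as one step. Such a system is weakly splittable, with a bound $b$ that does not depend on the system.
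\end{example}

\begin{example}\label{ex:bv}
With variables as atoms, $+$ as par and $\times$ as tensor, multiplicative linear logic is weakly splittable. So is $\BV$, which has a single constant $0=1$ and a self-dual connective $\seq$ whose associativity and unit laws are side rules. In both cases the usual switch rule is replaced by $\times\dn$, which is harmless by Lemma~\ref{lem:der}. One may also add unary modalities, or interchange laws in both directions between self-dual connectives.
\end{example}

Throughout this section $\SAd$ is weakly splittable, and the constants implied by $O(\cdot)$ depend only on $b$. Let $d(A,B)\in\mathbb N\cup\{\infty\}$ be the least length of a cut-free derivation from $A$ to $B$. We use without comment that
\[
d(A,C)\leq d(A,B)+d(B,C)\qquad\text{and}\qquad d(\alpha(A_i),\alpha(B_i))\leq\sum_i d(A_i,B_i)\quad.
\]

\begin{lemma}\label{lem:der}
The following hold in $\SAd$.
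\begin{enumerate}
\item The \emph{switch} $A\times(B+C)\to(A\times B)+C$ is derivable in $O(1)$ steps. The rules $\times\dn$, $+\dn$ and $+\up$ are derivable by $O(1)$ switches and equations.
\item The rule $\alpha^M(A_i+B_i)\to\alpha(A_i)+\bar\alpha(B_i)$ is derivable in $O(1)$ steps.
\item The rule $\mathsf i\dn$ is derivable.
\item If $C$ is built from constants by $+$ and $\times$, then
\[
d(\bar C,K)\leq d(1,C+K)+O(|C|)\quad.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the switch, apply $\times\dn$ to $(A+0)\times(B+C)$. Up to equations, each of $\times\dn$ and $+\up$ consists of two switches, and $+\dn$ is trivial.

(2) This is $\alpha\dn$ if $\alpha$ is strong, and $\bar\alpha\dn$ up to commutativity otherwise.

(3) Use induction on the formula, with $1\to\alpha^M(1,\dots,1)$ and part (2).

(4) By induction on $C$, the rule $+\up$ and the side rules $\bar u\times u\to0$ give $d(\bar C\times C,0)=O(|C|)$. As in the lemma on constants in \cite{AG18}, we then take
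\[
\bar C\to\bar C\times1\to\bar C\times(C+K)\to(\bar C\times C)+K\to0+K\to K\quad.\qedhere
\]
\end{proof}

Splitting describes the formulae $K$ for which $A+K$ is provable, according to the main connective of $A$. We turn this description into a definition. The number $t_A(K)$ below is the cost of showing that $K$ has the form that splitting predicts.

\begin{definition}
We define $t_A(K)\in\mathbb N\cup\{\infty\}$ for all formulae $K$, by induction on $|A|$.
\begin{itemize}
\item[(T1)] For a leaf $a$, we set $t_a(K)=2+d(\bar a,K)$.
\item[(T2)] For $\alpha\neq{+}$, we set
\[
t_{\alpha(A_i)}(K)=2+\min_{K_1,\dots,K_r}\Bigl(d(\bar\alpha(K_i),K)+\sum_i t_{A_i}(K_i)\Bigr)\quad.
\]
\item[(T3)] $t_{A+B}(K)$ is the least $k\in\mathbb N\cup\{\infty\}$ such that, for all $L$,
\[
t_A(K+L)\leq k+t_{\bar B}(L)\qquad\text{and}\qquad t_B(K+L)\leq k+t_{\bar A}(L)\quad.
\]
\end{itemize}
\end{definition}

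The summand $2$ is a deposit left on each leaf and on each connective other than $+$. It pays for the steps that bring dual formulae together, so that part (2) of the next lemma has no term depending on $|A|$. This is the reason why large cuts cost no more than small ones.

\begin{lemma}\label{lem:t}
For all formulae $A$, $K$ and $L$:
\begin{enumerate}
\item $t_A(L)\leq t_A(K)+d(K,L)$;
\item $d(1,K+L)\leq t_A(K)+t_{\bar A}(L)$;
\item $t_A(\bar A)=O(|A|)$;
\item $d(1,A+K)\leq t_A(K)+O(|A|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove each of the first three parts by induction on $|A|$.

(1) For (T1) and (T2) this is the triangle inequality. For (T3), use the induction hypothesis and $d(K+M,L+M)\leq d(K,L)$.

(2) If $A$ is a leaf $a$, take the step $1\to\bar a+a$ and derive $K$ from $\bar a$ and $L$ from $a$.

Let $A=\alpha(A_i)$ with $\alpha\notin\{+,\times\}$ and $\bar\alpha$ strong. Choose $K_i$ and $L_i$ attaining the minima in $t_A(K)$ and $t_{\bar A}(L)$. By the induction hypothesis, the derivation
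\[
1\to\bar\alpha(1,\dots,1)\to\bar\alpha(K_i+L_i)\to\bar\alpha(K_i)+\alpha(L_i)\to K+L
\]
can be given length at most $t_A(K)+t_{\bar A}(L)-2$.

Let $A=B+C$, and choose $L_1$, $L_2$ with
\[
t_{\bar A}(L)=2+d(L_1+L_2,L)+t_{\bar B}(L_1)+t_{\bar C}(L_2)\quad.
\]
The induction hypothesis and (T3) give
\[
d(1,(K+L_1)+L_2)\leq t_C(K+L_1)+t_{\bar C}(L_2)\leq t_A(K)+t_{\bar B}(L_1)+t_{\bar C}(L_2)\quad.
\]
After one associativity step we obtain $d(1,K+L)\leq t_A(K)+t_{\bar A}(L)-1$.

The remaining cases follow from the last two by exchanging $(A,K)$ with $(\bar A,L)$, at the price of one commutativity step.

(3) We have $t_a(\bar a)=2$. For $\alpha\neq{+}$, take $K_i=\bar A_i$ in (T2). Let $A=B+C$. For any $L$, the derivation
\[
\bar B\to\bar B\times1\to\bar B\times(\bar C+L)\to(\bar B\times\bar C)+L
\]
can be given length at most $t_C(\bar C)+t_{\bar C}(L)+O(1)$, by part (2). By part (1),
\[
t_B(\bar A+L)\leq t_B(\bar B)+t_C(\bar C)+O(1)+t_{\bar C}(L)\quad.
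\]
The same holds with $B$ and $C$ exchanged, so $t_A(\bar A)\leq t_B(\bar B)+t_C(\bar C)+O(1)$.

(4) By part (2), $d(1,A+K)\leq t_{\bar A}(A)+t_A(K)$. Now apply part (3).
\end{proof}

We next show that the function $t_F$ grows by a bounded amount at each step of a proof. To pass through contexts we must keep track of a formula and of its negation.

\begin{definition}
We write $A\preceq_k B$ if $t_B\leq t_A+k$ and $t_{\bar A}\leq t_{\bar B}+k$, pointwise.
\end{definition}

Clearly, $A\preceq_kB$ is equivalent to $\bar B\preceq_k\bar A$, and $A\preceq_jB\preceq_kC$ implies $A\preceq_{j+k}C$.

\begin{lemma}\label{lem:ctx}
If $A\preceq_kB$, then $S\{A\}\preceq_kS\{B\}$ for every context $S\hole$.
\end{lemma}

\begin{proof}
By induction we may assume that the hole is an argument of the main connective of $S$. By duality it is enough to prove $t_{S\{B\}}\leq t_{S\{A\}}+k$. If that connective is not $+$, this is immediate from (T2). If $S\hole=\hole+C$, put $j=t_{A+C}(K)$. Then for all $L$,
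\begin{align*}
t_B(K+L)&\leq t_A(K+L)+k\leq j+k+t_{\bar C}(L)\quad,\\
t_C(K+L)&\leq j+t_{\bar A}(L)\leq j+k+t_{\bar B}(L)\quad.
\end{align*}
So $t_{B+C}(K)\leq j+k$. The case of $C+\hole$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:unfold}
Let $P\to Q$ be a linear rule without $+$ whose dual is in $\SAd$. Then $t_B\leq t_A+O(1)$ for each of its instances $A\to B$.
\end{lemma}

\begin{proof}
Let $P(A_i)$ be the result of substituting formulae $A_i$ for the metavariables of $P$, and let $p$ be the number of other symbols of $P$. We claim that
\[
t_{P(A_i)}(K)=2p+\min_{(K_i)}\Bigl(d(\bar P(K_i),K)+\sum_it_{A_i}(K_i)\Bigr)\quad.
\]
For a metavariable this is Lemma~\ref{lem:t}(1), and for a leaf it is (T1). For $P=\alpha(P_j)$, substitute the induction hypothesis into (T2). The inner minima are independent, because the $P_j$ have disjoint metavariables. The triangle inequality shows that it is optimal to take, as the $j$-th argument of $\bar\alpha$, the corresponding instance of $\bar P_j$. This proves the claim.

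The same formula holds for $Q$, and $d(\bar Q(K_i),K)\leq1+d(\bar P(K_i),K)$ because $\bar Q\to\bar P$ is in $\SAd$.
\end{proof}

\begin{lemma}\label{lem:rules}
Every instance $A\to B$ of a rule of $\SA$ satisfies $A\preceq_{O(1)}B$.
\end{lemma}

\begin{proof}
The system $\SA$ is closed under duality, and the second inequality for a rule is the first inequality for its dual. It is therefore enough to prove the first inequality, $t_B\leq t_A+O(1)$, for every rule. There are six cases.

\smallskip
\noindent(1) \emph{Equations of $\times$, side rules of type \textup{(a)}, and $\alpha\up$ for $\alpha\neq{+}$.} These are covered by Lemma~\ref{lem:unfold}.

\smallskip
\noindent(2) \emph{Equations of $+$.} By (T3), $t_{A+B}=t_{B+A}$. For the unit, we have $t_1(0)=2$, so
\[
t_A(K)\leq t_A(K+0)+1\leq t_{A+0}(K)+3\quad.
\]
Conversely, parts (1) and (2) of Lemma~\ref{lem:t} give, for all $L$,
\begin{align*}
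t_A(K+L)&\leq t_A(K)+1+d(0,L)\leq t_A(K)+t_1(L)\quad,\\
t_0(K+L)&=2+d(1,K+L)\leq t_A(K)+2+t_{\bar A}(L)\quad.
\end{align*}
So $t_{A+0}\leq t_A+2$.

For associativity, let $s(K)$ be the least $k$ such that
\[
t_{A_h}((K+M)+N)\leq k+t_{\bar A_i}(M)+t_{\bar A_j}(N)
\]
for all $M$ and $N$ and whenever $\{h,i,j\}=\{1,2,3\}$. Reordering or rebracketing $K+M+N$ changes the left side by $O(1)$, by Lemma~\ref{lem:t}(1). Consider the two conditions in (T3) for $A_1+(A_2+A_3)$. The condition on $t_{A_2+A_3}(K+L)$ unfolds, by (T3) again, into the inequalities for $h=2,3$. The other condition is
\[
t_{A_1}(K+L)\leq k+t_{\bar A_2\times\bar A_3}(L)\quad\text{for all }L\quad.
\]
Taking $L=M+N$ gives the inequality for $h=1$, up to $O(1)$. Conversely, that inequality gives the condition up to $O(1)$: choose $M$ and $N$ attaining the minimum in (T2), and apply Lemma~\ref{lem:t}(1). Hence $t_{A_1+(A_2+A_3)}$ is within $O(1)$ of $s$. By symmetry, so is $t_{(A_1+A_2)+A_3}$.

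\smallskip
\noindent(3) \emph{The rules $\times\dn$, $+\dn$ and $+\up$.} We first treat the switch. Choose $K_1$, $K_2$ with
\[
k:=t_{A\times(B+C)}(K)=2+d(K_1+K_2,K)+t_A(K_1)+t_{B+C}(K_2)\quad.
\]
For every $L$ we have
\begin{align*}
t_{A\times B}(K+L)&\leq2+d(K_1+(K_2+L),K+L)+t_A(K_1)+t_B(K_2+L)\\
&\leq k+1+t_{\bar C}(L)\quad,\\
t_C(K+L)&\leq t_C(K_2+(L+K_1))+d(K_1+K_2,K)+O(1)\\
&\leq t_{B+C}(K_2)+t_{\bar B}(L+K_1)+d(K_1+K_2,K)+O(1)\\
&\leq k+O(1)+t_{\bar A+\bar B}(L)\quad.
\end{align*}
The last line uses $t_{\bar B}(L+K_1)\leq t_{\bar A+\bar B}(L)+t_A(K_1)$. This proves the first inequality for the switch.

By cases (1) and (2) and Lemma~\ref{lem:ctx}, the equations of $+$ and $\times$ satisfy $\preceq_{O(1)}$ in every context. The dual of a switch is a switch up to commutativity, so the switch also satisfies $\preceq_{O(1)}$ in every context. We conclude by Lemma~\ref{lem:der}(1).

\smallskip
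\noindent(4) \emph{The rule $\alpha\dn$ for $\alpha\notin\{+,\times\}$.} Choose $K_i$ with
\[
k:=t_{\alpha(A_i+B_i)}(K)=2+d(\bar\alpha(K_i),K)+\sum_it_{A_i+B_i}(K_i)\quad.
\]
We check the two conditions in (T3) for $\alpha(A_i)+\alpha^m(B_i)$.

Given $L$, choose $L_i$ attaining the minimum in $t_{\alpha^M(\bar B_i)}(L)$. The rule $\bar\alpha\dn$ leads from $\bar\alpha(K_i+L_i)$ to $\bar\alpha(K_i)+\alpha^m(L_i)$. Therefore
\begin{align*}
t_{\alpha(A_i)}(K+L)&\leq3+d(\bar\alpha(K_i),K)+d(\alpha^m(L_i),L)+\sum_it_{A_i}(K_i+L_i)\\
&\leq k+t_{\alpha^M(\bar B_i)}(L)\quad.
\end{align*}
For the second condition, choose $L_i$ attaining the minimum in $t_{\bar\alpha(\bar A_i)}(L)$. By Lemma~\ref{lem:der}(2), $O(1)$ steps lead from $\alpha^M(K_i+L_i)$ to $\bar\alpha(K_i)+\alpha(L_i)$. Therefore
\begin{align*}
t_{\alpha^m(B_i)}(K+L)&\leq O(1)+d(\bar\alpha(K_i),K)+d(\alpha(L_i),L)+\sum_it_{B_i}(K_i+L_i)\\
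&\leq k+O(1)+t_{\bar\alpha(\bar A_i)}(L)\quad.
\end{align*}

\smallskip
\noindent(5) \emph{Identity and cut.} The rule $1\to x+\bar x$ is an instance of $\mathsf i\dn$. Since $d(L,K+L)\leq1+d(0,K)$, Lemma~\ref{lem:t}(1) gives $t_A(K+L)\leq t_1(K)+t_A(L)$, and likewise for $\bar A$. So $t_{A+\bar A}\leq t_1$. For $\mathsf i\up$, choose $K_1$, $K_2$ attaining the minimum in $t_{A\times\bar A}(K)$. By Lemma~\ref{lem:t}(2),
\[
t_0(K)\leq2+d(1,K_1+K_2)+d(K_1+K_2,K)\leq t_{A\times\bar A}(K)\quad.
\]

\smallskip
\noindent(6) \emph{Side rules $C\to D$ of type \textup{(b)}.} Here $|C|,|D|\leq b$, and $\bar D\to\bar C$ is in $\SAd$. By Lemmas~\ref{lem:t} and~\ref{lem:der}(4),
\begin{align*}
t_D(K)&\leq t_D(\bar D)+1+d(\bar C,K)\\
&\leq d(1,C+K)+O(1)\leq t_C(K)+O(1)\quad.\qedhere
\end{align*}
\end{proof}

Let $\phi$ be a proof of $F$ in $\SA$. Applying Lemmas~\ref{lem:rules} and~\ref{lem:ctx} to each step of its sequential form gives $1\preceq_{O(\ell(\phi))}F$. Since $t_1(0)=2$, we obtain
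\begin{equation}\label{eq:key}
t_F(0)\leq2+O(\ell(\phi))\quad.
\end{equation}
The three main results of \cite{AG18} now follow, each with a linear bound.

\begin{theorem}[Shallow Splitting]\label{thm:split}
Let $\SAd$ be weakly splittable, let $\alpha\neq{+}$, and let $\phi$ be a proof of $F=\alpha(A_i)+C$ in $\SA$. There are formulae $Q_i$, a cut-free derivation $\psi$ from $\bar\alpha(Q_i)$ to $C$, and cut-free proofs $\phi_i$ of $A_i+Q_i$, such that
\[
\ell(\psi)+\sum_i\ell(\phi_i)=O(\ell(\phi)+|F|)\quad.
\]
If instead $F=a+C$ for a leaf $a$, there is a cut-free derivation from $\bar a$ to $C$ within the same bound.
\end{theorem}

\begin{proof}
Write $F=A+C$. By (T3), \eqref{eq:key} and Lemma~\ref{lem:t},
\[
t_A(C)\leq1+t_A(0+C)\leq1+t_F(0)+t_{\bar C}(C)=O(\ell(\phi)+|F|)\quad.
\]
If $A$ is a leaf, use (T1). Otherwise, let the $Q_i$ attain the minimum in (T2), which provides $\psi$, and obtain the $\phi_i$ from Lemma~\ref{lem:t}(4).
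\end{proof}

We say that a context is \emph{strong} if all its connectives are strong and lie on the path to the hole, and all their other arguments are $1$. If $H\hole$ is strong, then $H\{1\}$ has a cut-free proof, and in a splittable system $H\{1\}=1$.

\begin{theorem}[Context Reduction]
Let $\SAd$ be weakly splittable, and let $\phi$ be a proof of $F=S\{A\}$ in $\SA$. There are a formula $K$, a strong context $H\hole$, a cut-free proof $\zeta$ of $A+K$, and a cut-free derivation $\chi$ from $H\{\hole+K\}$ to $S\hole$, valid for any formula in the hole, such that
\[
\ell(\zeta)+\ell(\chi)=O(\ell(\phi)+|F|)\quad.
\]
\end{theorem}

\begin{proof}
We show by induction on $S$ that, if $t_{S\{A\}}(L)$ is finite, there are $K$, $H$ and a derivation $\chi$ from $H\{\hole+K\}$ to $S\hole+L$ with
\[
\ell(\chi)+t_A(K)\leq t_{S\{A\}}(L)+O(|S|)\quad.
\]
The theorem is the case $L=0$, by \eqref{eq:key} and Lemma~\ref{lem:t}(4).

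If $S$ is the hole, take $K=L$. If $S$ is $S'+B$ or $B+S'$, then $t_{S'\{A\}}(L+B)\leq t_{S\{A\}}(L)+O(|B|)$, by (T3) and Lemma~\ref{lem:t}(3). Apply the induction hypothesis to $S'$ and $L+B$, and rearrange the sum.

Let $S=\alpha(B_1,\dots,S',\dots,B_r)$ with $\alpha\neq{+}$ and $S'$ in position $j$. Choose $L_i$ attaining the minimum in (T2). The induction hypothesis for $S'$ and $L_j$ gives $K$, $H'$ and $\chi'$, and we set $H=\alpha^M(1,\dots,H',\dots,1)$. Apply $\chi'$ in position $j$, and elsewhere the proofs of $B_i+L_i$ given by Lemma~\ref{lem:t}(4). Lemma~\ref{lem:der}(2) then leads to $S\hole+\bar\alpha(L_i)$, from which we derive $S\hole+L$.
\end{proof}

\begin{theorem}[Admissibility of cuts]\label{thm:cut}
Let $\SAd$ be weakly splittable, and let $\phi$ be a proof of $F$ in $\SA$. There is a cut-free proof $\pi$ of $F$ with
\[
\ell(\pi)=O(\ell(\phi)+|F|)\qquad\text{and}\qquad\|\pi\|=O\bigl((\ell(\phi)+|F|)^2\bigr)\quad.
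\]
In particular, $\|\pi\|=O(\|\phi\|^2)$. If $\phi$ does not use $\mathsf i\dn$, then $\ell(\pi)=O(\ell(\phi))$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:t}(4) and \eqref{eq:key},
\[
d(1,F)\leq1+d(1,F+0)\leq t_F(0)+O(|F|)=O(\ell(\phi)+|F|)\quad.
\]
Let $\pi$ be a shortest cut-free proof of $F$. Every rule other than $\mathsf i\dn$ adds at most $b$ symbols. So all the formulae in the sequential form of $\pi$ have at most $1+b\,\ell(\pi)$ symbols, and \eqref{eq:size} gives the bound on $\|\pi\|$. Both $\ell(\phi)$ and $|F|$ are at most $\|\phi\|$. If $\phi$ does not use $\mathsf i\dn$, then $|F|\leq1+b\,\ell(\phi)$.
\end{proof}

\begin{remark}
The bounds on length also hold if associativity and commutativity steps are left uncounted, both in $\phi$ and in the derivations produced. Let $d$ ignore these steps, and delete the summand $2$ from (T2) when $\alpha={\times}$. Lemma~\ref{lem:t}(2) survives, because that summand only paid for such steps. In cases (1) and (2) of Lemma~\ref{lem:rules}, the constant for associativity and commutativity then becomes $0$.
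\end{remark}

It remains to see that we had to ask for closure under duality. We say that a system \emph{has splitting} if the derivations in Theorem~\ref{thm:split} exist for every cut-free $\phi$, whatever their length.

\begin{proposition}\label{prop:exact}
Let $\SAd$ have infinitely many variables and satisfy Definition~\ref{def:ws}, except that the side rules of type \textup{(a)} need not be closed under duality. Then $\SAd$ has splitting if and only if the dual of each of these rules is derivable in it.
\end{proposition}

\begin{proof}
If the duals are derivable, adding them gives a weakly splittable system with the same derivability relation, and Theorem~\ref{thm:split} applies.

Conversely, assume splitting. By induction on a formula $B$ without $+$, if $B+C$ has a cut-free proof then $C$ is derivable from $\bar B$. Let $P\to Q$ be of type (a), and let $A\to B$ be its instance on distinct, pairwise non-dual variables. Lemma~\ref{lem:der}(3), which does not use closure under duality, gives a proof of $A+\bar A$ and hence of $B+\bar A$. So $\bar A$ is derivable from $\bar B$. We can substitute arbitrary formulae for the variables in this derivation, because the instances of $1\to x+\bar x$ become instances of $\mathsf i\dn$, which is derivable.
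\end{proof}

\section{The size of cut-free proofs}

We now show that the quadratic bound of Theorem~\ref{thm:cut} is attained. With cuts, a deeply nested formula can be grown from the inside, by steps of bounded size. Without cuts, the formulae below can only be taken apart from the outside, and opening each layer requires a step whose redex contains all the layers within. The obstacle at each layer is a pair of crossing brackets for an associative connective.

Both lower bounds count only redexes of down-rules. They therefore remain valid if equality steps are free of charge.

\subsection{A splittable system}

The system $\mathsf{Lock}^{\downarrow}$ has the constants $0$, $1$ and $p=\bar p$, and the connectives $+$, $\times$ and a self-dual binary $\seq$. Its rules are the three down-rules, the equations of $+$ and $\times$, the associativity of $\seq$, and the equalities
\[
0=1\quad,\qquad p+p=1\quad,\qquad p\times p=0\quad,\qquad 1\seq1=1\quad,\qquad0\seq0=0\quad.
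\]
It is splittable in the sense of \cite{AG18}. We define
\begin{gather*}
Z=(p\seq0)+(0\seq p)\quad,\qquad X=\bar Z\quad,\\
S\hole=\bigl((p+(0\seq\hole))\seq0\bigr)+\bigl(0\seq(p+(Z\seq0))\bigr)\quad,
\end{gather*}
and we set $F_0=X$, $F_{i+1}=S\{F_i\}$ and $G_n=F_n+Z$.

\begin{theorem}\label{thm:lower}
The formula $G_n$ has a proof of size $O(n)$ in $\mathsf{Lock}^{\downarrow}$ extended by the up-rules. Every proof of $G_n$ in $\mathsf{Lock}^{\downarrow}$ has size at least $2n^2$.
\end{theorem}

The lower bound rests on three invariants. The \emph{parity} $\varepsilon(A)\in\{0,1\}$ is $1$ for $p$, and it is $0$ for $0$, for $1$ and for every $A\seq B$. It is additive modulo $2$ over $+$ and $\times$. Every rule preserves parity. A \emph{lock} is an occurrence of a subformula that has parity $1$ and is an argument of $\seq$. We denote the number of locks in $A$ by $\nu(A)$.

The \emph{shape} $m(A)$ belongs to $\{\sE,\sL,\sR,\sW,\top\}$. On this set, let $\oplus$ be the commutative operation with neutral element $\sE$ for which $\sL\oplus\sR=\sW$ and all other sums of non-neutral elements are $\top$. On the same set enlarged by an element $\sP$, define a product in which $\top$ is absorbing,
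\[
\sE\cdot\sE=\sE\quad,\qquad\sP\cdot\sE=\sL\cdot\sE=\sL\quad,\qquad\sE\cdot\sP=\sE\cdot\sR=\sR\quad,
\]
and all remaining products are $\sW$. The sum is associative, because any sum of three non-neutral elements is $\top$. The product is associative, because it is induced by concatenation of non-empty words over $\{0,p\}$: the elements $\sE$, $\sP$, $\sL$, $\sR$ stand for $0^+$, $p$, $p0^+$, $0^+p$, and $\sW$ for all other words. Constants have shape $\sE$, and
\[
m(A+B)=m(A\times B)=m(A)\oplus m(B)\quad,\qquad m(A\seq B)=\kappa(A)\cdot\kappa(B)\quad.
\]
Here $\kappa(A)=\sP$ if $\varepsilon(A)=1$ and $m(A)\neq\top$, and $\kappa(A)=m(A)$ otherwise.

\begin{lemma}\label{lem:inv}
If $B$ is derivable from $A$ in $\mathsf{Lock}^{\downarrow}$ and $m(B)\neq\top$, then $m(A)=m(B)$ and $\nu(A)=\nu(B)$.
\end{lemma}

\begin{proof}
The triple $(\varepsilon,m,\nu)$ of a formula is determined by the triples of its arguments, and the shape $\top$ passes from a subformula to the whole formula. So it is enough to consider a single rule instance.

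Every rule other than ${\seq}\dn$ preserves the triple. Indeed, $+$ and $\times$ act on triples as the same commutative monoid operation, whose neutral element is the triple of each of $0$, $1$, $p+p$, $p\times p$, $0\seq0$ and $1\seq1$. For the associativity of $\seq$, note that $\kappa(A\seq B)=m(A\seq B)$ and that $A\seq B$ is never a lock.

Consider $(A+B)\seq(C+D)\to(A\seq C)+(B\seq D)$. Call a formula \emph{trivial} if its value under $\kappa$ is $\sE$. Adding a trivial formula to another one changes neither parity nor shape. The conclusion does not have shape $\top$, so up to symmetry there are two cases.
\begin{itemize}
\item $m(B\seq D)=\sE$. Then $B$ and $D$ are trivial, and premiss and conclusion both have shape $m(A\seq C)$.
\item $m(A\seq C)=\sL$ and $m(B\seq D)=\sR$. Then $B$ and $C$ are trivial, $\kappa(A)\in\{\sP,\sL\}$ and $\kappa(D)\in\{\sP,\sR\}$. Premiss and conclusion both have shape $\sW$.
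\end{itemize}
In both cases, one of $A,B$ and one of $C,D$ has parity $0$. Hence there are as many locks among $A+B$ and $C+D$ as among $A,B,C,D$, and $\nu$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first build the short proof. By Lemma~\ref{lem:der}(3), $X+Z$ has a cut-free proof. Dually, $0$ is derivable from $X\times Z$ by up-rules and equalities. Up to equalities, two instances of ${\seq}\dn$ give
\[
1\to0\seq(X+Z)\seq0\to((0\seq X)\seq0)+(0\seq(Z\seq0))\quad.
\]
Since $p+p=0$, two further instances give
\begin{align*}
(0\seq X)\seq0&\to\bigl((p+(0\seq X))\seq0\bigr)+(p\seq0)\quad,\\
0\seq(Z\seq0)&\to\bigl(0\seq(p+(Z\seq0))\bigr)+(0\seq p)\quad.
\end{align*}
So $Z+S\{X\}$ is provable, and we obtain a fixed derivation with cuts,
\begin{equation}\label{eq:grow}
X\to X\times(Z+S\{X\})\to(X\times Z)+S\{X\}\to S\{X\}\quad.
\end{equation}
Start from the proof of $X+Z$ and apply \eqref{eq:grow} $n$ times, each time to the innermost $X$. The result is a proof of $G_n$, of size $O(n)$ by \eqref{eq:size}.

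For the lower bound, note that $X$ and $Z$ have parity $0$, shape $\sL\oplus\sR=\sW$ and two locks each. If $Y$ has parity $0$ and shape $\sW$, then so does $S\{Y\}$, and $\nu(S\{Y\})=\nu(Y)+4$. For $0\leq i<n$, the subformula $\Lambda_i=p+(0\seq F_i)$ is therefore a lock of $G_n$, with
\[
m(\Lambda_i)=\sW\qquad\text{and}\qquad\nu(\Lambda_i)=4i+2\quad.
\]

Take a cut-free proof of $G_n$ in sequential form, and trace locks upwards. Consider a lock in the conclusion of a step, and the occurrence of $\seq$ of which it is an argument.
\begin{itemize}
\item If that occurrence is not displayed in the rule scheme, it is also present in the premiss. Its argument is unchanged or is rewritten by the step, and it is still a lock.
\item If it is displayed in an associativity step, the lock is one of the three formulae being rebracketed, and it is still a lock in the premiss.
\item Otherwise the step is ${\seq}\dn$, because $0\seq0$ and $1\seq1$ contain no lock. The lock is then one of the four formulae $A,B,C,D$ of the redex, and we end its trace here.
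\end{itemize}
Distinct locks have distinct traces, and every trace ends, because $1$ contains no lock. The formula at which the trace of $\Lambda_i$ ends derives $\Lambda_i$. By Lemma~\ref{lem:inv} it contains $4i+2$ locks, and so at least $4i+2$ symbols. Traces that end at the same step occupy disjoint parts of its redex. By \eqref{eq:size}, the size of the proof is at least $\sum_{i<n}(4i+2)=2n^2$.
\end{proof}

\subsection{System BV}

The gap does not depend on unusual equalities between constants. We reproduce it in $\BV$, presented as in Example~\ref{ex:bv}, with tensors in the role of locks. Take distinct, pairwise non-dual variables $g_i,h_i,y_i,z_i$, and define
\begin{gather*}
Z_i=\bar g_i+\bar h_i\quad,\qquad X_i=g_i\times h_i\quad,\\
S_i\hole=\bigl((g_i\times(y_i\seq\hole))\seq z_i\bigr)+\bigl(\bar y_i\seq(h_i\times(Z_{i+1}\seq\bar z_i))\bigr)\quad.
\end{gather*}
For given $n$, we now set $F_{n+1}=X_{n+1}$, $F_i=S_i\{F_{i+1}\}$ for $1\leq i\leq n$, and $G_n=F_1+Z_1$.

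\begin{theorem}\label{thm:bv}
The formula $G_n$ has a proof of size $O(n)$ in $\BV$ extended by the atomic cut $x\times\bar x\to0$. Every proof of $G_n$ in $\BV$ has size at least $n^2/2$.
\end{theorem}

\begin{proof}
The formula $((y_i\seq X_{i+1})\seq z_i)+(\bar y_i\seq(Z_{i+1}\seq\bar z_i))$ is provable, by identity and associativity. From any $A$ we can derive $(g_i\times A)+\bar g_i$, and $\bar g_i$ can be moved out of a $\seq$ by ${\seq}\dn$ and the unit laws. The same holds for $h_i$. This gives a proof of $Z_i+S_i\{X_{i+1}\}$ of bounded size. As in \eqref{eq:grow}, two atomic cuts then give a derivation of bounded size from $X_i$ to $S_i\{X_{i+1}\}$. Applying these derivations in turn, below a proof of $X_1+Z_1$, proves $G_n$ in size $O(n)$.

Now read a cut-free proof of $G_n$ upwards, in sequential form. We regard $x$ and $\bar x$ as different variables, so that each variable occurs at most once in each formula. Variables \emph{vanish} in dual pairs, at the steps $1\to x+\bar x$. We use the relation webs of \cite{Gug07}: two variables are \emph{independent}, \emph{in tensor} or \emph{in sequence} according as the connective at their lowest common ancestor is $+$, $\times$ or $\seq$. In the last two cases they are \emph{joined}. We need two facts.
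\begin{itemize}
\item[(i)] By inspection of the rules, a step changes the relation only between variables of its redex that are independent in its conclusion. Joined variables thus keep their relation while both are present. As $x$ and $\bar x$ eventually vanish together, they are always independent.
\item[(ii)] A variable outside a subformula is in the same relation to all the variables inside it.
\end{itemize}

Let $U_i$ and $V_i$ be the sets of variables of the left and right summands of $F_i$, for $1\leq i\leq n$. In $G_n$, no variable of $U_i$ is joined to one of $V_i$. The variable $z_i$ is in sequence with the rest of $U_i$, and $\bar y_i$ is in sequence with the rest of $V_i$. Let $\sigma_i$ be the lowest step in whose premiss a variable of $U_i$ is joined to one of $V_i$.

\smallskip
\emph{The step $\sigma_i$ exists, and $y_i$, $z_i$, $g_{i+1}$, $h_{i+1}$ are present in its premiss.} Each of these four variables lies in $U_i$ and has its dual in $V_i$. Consider the lowest step at which one of them, say $x$, vanishes. In its conclusion, $x$ is joined to $z_i$ or to $y_i$. By (ii), applied to $x+\bar x$, so is $\bar x$. Hence $\sigma_i$ exists and lies strictly below that step.

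\smallskip
\emph{One of $g_i$ and $h_i$ vanishes below $\sigma_i$.} Suppose not. As $\sigma_i$ changes a relation, it is not a vanishing step, so both are present in its premiss. Let $W$ be the set of variables of $U_i\cup V_i$ in that premiss. The graph of joined pairs on $W$ is connected. So the smallest subformula containing $W$ has main connective $\times$ or $\seq$, and it divides $W$ into two non-empty parts. By (i), dual variables lie in the same part.

If the connective is $\times$, then variables in sequence lie in the same part. So $W\cap U_i$ lies with $z_i$, and $W\cap V_i$ lies with $\bar y_i$. The pair $y_i,\bar y_i$ puts all of $W$ in one part, a contradiction.

If the connective is $\seq$, then variables in tensor lie in the same part. So all of $W\cap U_i$ except possibly $z_i$ lies with $g_i$, and all of $W\cap V_i$ except possibly $\bar y_i$ lies with $h_i$. The pairs $g_{i+1},\bar g_{i+1}$ and $y_i,\bar y_i$ and $z_i,\bar z_i$ again put all of $W$ in one part, a contradiction.

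\smallskip
By these two claims, $\sigma_{i+1}$ lies strictly above $\sigma_i$, and $g_{i+1},\dots,g_{n+1}$ are all present at $\sigma_i$. By (i), the redex of $\sigma_i$ contains a variable of $U_i$ and a variable $v$ of $V_i$. In the conclusion of $\sigma_i$, a variable of $U_i$ outside the redex would be independent of $v$, and so, by (ii), of every variable in the redex. But the variables of $U_i$ that are present are connected through $z_i$. Hence they all lie in the redex, which has at least $n+1-i$ symbols. By \eqref{eq:size}, the proof has size at least $\sum_{i=1}^n(n+1-i)\geq n^2/2$.
\end{proof}

\section{Conclusions}

Cut elimination in splittable systems multiplies the number of inference steps by at most a constant, which does not depend on the system. In the worst case it squares the size of the proof, up to a constant factor, and no procedure does better. The linear bound comes from charging each rule once, in a model built from cut-free derivations. The quadratic bound reflects the fact that a cut-free proof may have to move large formulae where a proof with cuts only handles small ones.

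Some questions are left open. We have not analysed the running time of the construction. Both lower bounds use an associative connective other than $+$ and $\times$, and we do not know whether size stays linear without one, for instance in multiplicative linear logic. Finally, the lower bounds concern open deduction. If contexts are written out at every step, the upper bound of Theorem~\ref{thm:cut} still holds, but our proofs with cuts become quadratic as well and no longer give a separation.

\end{document}
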